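\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Small entropies in Goeritz groups]
{Small entropies in Goeritz groups from a rotation and a Dehn twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Goeritz group, bridge decomposition, pseudo-Anosov, entropy, intersection number.}

\begin{document}

\begin{abstract}
Hirose, Iguchi, Kin and Koda proved that the minimal pseudo-Anosov entropy in the
Goeritz group is comparable to $1/n$ for the $n$-bridge decomposition of the trivial knot,
and for a stabilized $n$-bridge decomposition of the Hopf link.
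We give a short proof that treats the two cases together.
The mapping class we use is a rotation composed with one Dehn twist.
A single inequality between intersection numbers shows that it is pseudo-Anosov and bounds its entropy.
The corresponding results for Heegaard splittings of the $3$-sphere and the real projective space follow.
\end{abstract}

\maketitle

\section*{Introduction}

An \emph{$n$-bridge decomposition} $(L;S)$ of a link $L\subset S^3$ is given by a sphere $S$
that divides $S^3$ into balls $B^+$ and $B^-$, each meeting $L$ in a trivial tangle of $n$ arcs.
Hirose-Iguchi-Kin-Koda \cite{HIKK} introduced its \emph{Goeritz group} $\G(L;S)$,
in analogy with the Goeritz group of a Heegaard splitting.
It consists of the mapping classes of the marked sphere $(S,S\cap L)$
that extend over both $(B^+,B^+\cap L)$ and $(B^-,B^-\cap L)$.

The \emph{entropy} of a pseudo-Anosov mapping class $\phi$ is $\log\lambda(\phi)$,
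where $\lambda(\phi)>1$ is its dilatation.
If a group $G$ of mapping classes has pseudo-Anosov elements,
we write $\ell(G)$ for the least of their entropies.
The notation $f\asymp h$ means that $f/h$ stays between two positive constants.
Let $(O;n)$ be the $n$-bridge decomposition of the trivial knot.
Let $(H;S_{(v,n-2)})$ be the $(n-2)$-fold stabilization, at a point $v\in S\cap H$,
of the $2$-bridge decomposition $(H;S)$ of the Hopf link.
The purpose of this paper is to give a simple proof of the main result of \cite{HIKK},
namely their Theorems 0.5 and 0.6, with explicit constants.

\begin{thm}\label{thm:main}
For $n\ge 3$, let $G_n$ be either $\G(O;n)$ or $\G(H;S_{(v,n-2)})$.
Then $G_n$ contains a pseudo-Anosov element, and
$$\ell(G_n)\asymp\frac1n .$$
More precisely, for $n\ge 12$ we have
$$\frac{\log 2}{8n-12}\le \ell(G_n)<\frac{3\log 5}{n-1}.$$
\end{thm}

For $n\le 2$ these groups are finite, and $\ell$ is not defined.
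Passing to $2$-fold branched coverings, as in \cite{HIKK}, we recover their Corollaries 0.7 and 0.8.

\begin{cor}\label{cor:main}
Let $M$ be $S^3$ or $\mathbb{RP}^3$, and let $\G(M;g)$ be the Goeritz group of
its genus-$g$ Heegaard splitting, where $g\ge 2$. Then
$$\ell(\G(M;g))\asymp\frac1g ,$$
and $\ell(\G(M;g))<(3\log 5)/g$ for $g\ge 11$.
\end{cor}

The lower bounds hold for all pseudo-Anosov mapping classes by Penner \cite{Penner},
so the problem is to find elements of small entropy in $G_n$.
The proof in \cite{HIKK}, which is the only earlier one we know of,
first describes $G_n$ by an intersection of wicket groups.
A particular $5$-braid is shown to be pseudo-Anosov by an explicit conjugation and
a train track map for a $3$-braid.
The construction of Hirose-Kin \cite{HiroseKin}, which rests on the theory of fibered cones of
Thurston and Fried, then produces braids with many strands and small entropy.
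For the trivial knot, a further result is needed to remove a strand without changing the entropy.

Our proof needs no braids, train tracks or fibered cones.
We draw the trivial knot as a wave with $m$ crests along the equator of $S$.
Adding the polar axis gives the Hopf link.
In both cases the Goeritz group contains the rotation of order $m$ and
the Dehn twist $\tau$ about a circle enclosing three consecutive points of the knot.
We take $\phi=R\tau$ for a suitable power $R$ of the rotation.
For any curve $c$, the intersection numbers $x_t$ of $\phi^t(c)$ with this circle satisfy
$$|x_{t+m}-2x_{t+p}-2x_{t+q}|\le x_t ,$$
where $p+q=m$ and $p<q<2p$.
A non-negative periodic solution must vanish, so $\phi$ is pseudo-Anosov.
The same inequality gives $\lambda(\phi)^p\le 5$.

Several ingredients come from earlier work.
That $\tau$ lies in the Goeritz group was observed in \cite[Section 4]{HIKK}; we include the proof.
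Composing twists with a rotation to obtain small entropy is an idea of Penner \cite{Penner}.
A rotation and a single twist or half twist are used by
Liechti-Strenner \cite{LS} and Lanneau-Liechti-Tsang \cite{LLT}.
After some marked points are forgotten, $\phi$ has the same form as the braids of
Hironaka-Kin \cite{HironakaKin} and Venzke \cite{Venzke}, as described by Kin-Takasawa \cite{KT}.
In particular, our pairs $(p,q)$ and the polynomial $t^{p+q}-2t^p-2t^q+1$ appear in \cite[Theorem 1.1]{KT}.
Fathi \cite{Fathi} used intersection inequalities to exclude periodic curves
for compositions with Dehn twists.
What we add is that the symmetric position puts a map of this form in both Goeritz groups,
and that the inequality above is enough to analyze it.

Section \ref{sec:prelim} lists the general facts that we quote.
Section \ref{sec:model} describes the symmetric position,
and Section \ref{sec:entropy} proves Theorem \ref{thm:main} and Corollary \ref{cor:main}.
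No result of \cite{HIKK} or \cite{HiroseKin} is assumed.

\section{Preliminaries}\label{sec:prelim}

We write $\Sigma_{g,k}$ for the closed oriented surface of genus $g$ with $k$ marked points,
and $\MCG(\Sigma_{g,k})$ for its orientation-preserving mapping class group.
Mapping classes are composed as functions.
A \emph{curve} is the isotopy class of an essential simple closed curve,
that is, one that avoids the marked points and bounds no disk with fewer than two of them.
The geometric intersection number is denoted by $i(\cdot,\cdot)$,
and the right-handed Dehn twist about $a$ by $\tau_a$.
A family of curves \emph{fills} if every curve has positive intersection number with some member.

\subsection{Bridge decompositions and Heegaard splittings}

Let $(L;S)$ be a bridge decomposition and let $v\in S\cap L$.
Up to ambient isotopy, the \emph{$k$-fold stabilization} $(L;S_{(v,k)})$ is obtained as follows.
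Keep $S$ fixed, and replace a short arc of $L$ through $v$ by a small zigzag
that lies in a disk transverse to $S$ and crosses $S$ at $2k+1$ successive points.

The trivial knot has only one $n$-bridge decomposition by Otal \cite{Otal},
and the Hopf link has only one $2$-bridge decomposition by Schubert \cite{Schubert}.
For the latter, the choice of $v$ does not affect the stabilization up to homeomorphism.
Indeed, the Klein four-group in $\MCG(\Sigma_{0,4})$ that fixes all curves
extends over every trivial $2$-tangle, and it is transitive on the four points.

The \emph{Goeritz group} of a Heegaard splitting is the group of mapping classes of
the Heegaard surface that extend over both handlebodies.
For $M=S^3$ or $\mathbb{RP}^3$, the splitting of genus $g\ge 1$ is unique by
Waldhausen \cite{Waldhausen} and Bonahon-Otal \cite{BO}, which justifies the notation $\G(M;g)$.

\subsection{Dehn twists and pseudo-Anosov mapping classes}

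Our main tool is the following elementary estimate; see Farb-Margalit \cite[Proposition 3.4]{FM}.

\begin{lem}\label{lem:twist}
Let $d_1,\dots,d_k$ be pairwise disjoint curves, and let
$T=\tau_{d_1}^{e_1}\cdots\tau_{d_k}^{e_k}$ with all $e_j>0$. For any curves $b$ and $c$,
$$\Bigl|\,i(T(c),b)-\sum_{j=1}^k e_j\,i(c,d_j)\,i(d_j,b)\Bigr|\le i(c,b).$$
\end{lem}

We use two basic facts of Nielsen-Thurston theory.

\begin{thm}[Thurston]\label{thm:NT}
Let $\phi\in\MCG(\Sigma_{0,2n})$ with $n\ge 3$.
\begin{enumerate}
\item If no positive power of $\phi$ fixes a curve, then $\phi$ is pseudo-Anosov.
\item If $\phi$ is pseudo-Anosov, then for any curves $a$ and $c$ the ratio
$i(\phi^t(c),a)/\lambda(\phi)^t$ has a finite positive limit as $t\to\infty$.
\end{enumerate}
\end{thm}

See \cite[Chapter 13]{FM} for (1) and \cite[Expos\'e 12]{FLP} for (2).
The latter treats closed surfaces.
Our case follows by passing to the $2$-fold covering branched over the marked points,
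where taking preimages doubles intersection numbers.

\begin{thm}[Penner \cite{Penner}]\label{thm:Penner}
If $3g-3+k>0$, then every pseudo-Anosov element of $\MCG(\Sigma_{g,k})$ has entropy at least
$\log 2/(12g-12+4k)$.
\end{thm}

The last fact plays no part in the estimates.
It serves only to show that $\ell(G_n)$ is defined for the finitely many small values of $n$.

\begin{thm}[Ivanov \cite{Ivanov}]\label{thm:Ivanov}
Let $n\ge 3$. An infinite subgroup of $\MCG(\Sigma_{0,2n})$ that preserves
no non-empty finite set of curves contains a pseudo-Anosov element.
\end{thm}

\section{Symmetric bridge decompositions}\label{sec:model}

\subsection{The trivial knot and the Hopf link}

We use cylindrical coordinates $(r,\theta,z)$ on $\R^3\subset S^3$.
Let $B^-$ be the unit ball, $S$ its boundary, and $B^+$ the closure of its complement.
Let $Z$ be the $z$-axis together with $\infty$. For $m\ge 1$, set
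$$K_m=\{\,z=0,\ r=1+\tfrac12\sin m\theta\,\}.$$
Then $K_m$ is a trivial knot and $K_m\cup Z$ is a Hopf link; see Figure \ref{fig}(1).
The circle $Z$ meets $S$ at the two poles.
The knot $K_m$ meets $S$ at the points $v_j$ of the equator with $\theta=j\pi/m$, where $j\in\Z/2m\Z$.
Let $E_j$ be the disk in the plane $z=0$ that lies between $K_m$ and the arc of the equator from $v_j$ to $v_{j+1}$.
It is a bridge disk, contained in $B^+$ for even $j$ and in $B^-$ for odd $j$.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\draw[gray] (0,0) circle (1);
\draw[thick,domain=0:360,samples=200,smooth,variable=\t]
 plot ({(1+0.5*sin(5*\t))*cos(\t)},{(1+0.5*sin(5*\t))*sin(\t)});
\foreach \j in {0,...,9} \fill ({cos(36*\j)},{sin(36*\j)}) circle (1.6pt);
\draw (0,0) circle (1.6pt);
\node[below] at (0,0) {\scriptsize $Z$};
\node at (1.75,0.75) {$K_5$};
\node at (0,-1.8) {(1)};
\begin{scope}[xshift=6cm,scale=0.65]
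\draw[gray] (-4,0)--(4,0);
\foreach \k in {-2,0,2} \draw[thick] (\k,0) circle (1.5);
\foreach \j in {-3,...,3}{
 \fill (\j,0) circle (2.4pt);
 \node[below] at (\j,0) {\tiny $v_{\j}$};}
\node at (-2,1.9) {$a_{-1}$};
\node at (0,1.9) {$a_0$};
\node at (2,1.9) {$a_1$};
\end{scope}
\node at (6,-1.8) {(2)};
\end{tikzpicture}
\caption{(1) The knot $K_5$ and the equator in the plane $z=0$.
(2) Three of the curves $a_k$ on $S$.}
\label{fig}
\end{figure}

\begin{lem}\label{lem:model}
Up to homeomorphism, $(K_m;S)$ is $(O;m)$, and $(K_m\cup Z;S)$ is $(H;S_{(v,m-1)})$.
\end{lem}

\begin{proof}
Let $m=1$. The half-planes $\theta=\pi/2$ and $\theta=3\pi/2$ give bridge disks for
$Z\cap B^-$ and $Z\cap B^+$, disjoint from $E_1$ and $E_0$ respectively.
So we have the $1$-bridge decomposition of the trivial knot and
the $2$-bridge decomposition of the Hopf link.

For general $m$, reparametrize $\theta$ so that $v_0,\dots,v_{2m-2}$ are close to $v_0$
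and $v_{2m-1}$ is opposite to $v_0$. This preserves $S$ and $Z$.
Then shrink $E_0,\dots,E_{2m-3}$ radially toward the equator.
The knot becomes $K_1$ with a small zigzag at $v_0$ that crosses $S$ at $2m-1$ points.
\end{proof}

In the rest of the paper, $L$ is either $K_m$ with $m=n$, or $K_m\cup Z$ with $m=n-1$, where $n\ge3$.
The sphere $S$ is marked at the $2n$ points of $S\cap L$, and $G_n=\G(L;S)$.

\subsection{A rotation and a chain of Dehn twists}

Let $\rho$ be the rotation about $Z$ through $2\pi/m$.
The coordinates $(m\theta/\pi,\,z/r)$ identify $S\setminus Z$ with the flat cylinder $(\R/2m\Z)\times\R$.
In these coordinates $v_j=(j,0)$, and $\rho$ is the translation by $(2,0)$.
For $k\in\Z/m\Z$, let $D_k$ be the round disk of radius $3/2$ centered at $v_{2k}$,
and set $a_k=\partial D_k$; see Figure \ref{fig}(2).
The marked points in $D_k$ are $v_{2k-1}$, $v_{2k}$ and $v_{2k+1}$.
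Hence $a_k$ is essential. We have $\rho(a_k)=a_{k+1}$.

\begin{lem}\label{lem:fill}
The curves $a_k$ fill. If $m\ge 3$, then $i(a_k,a_l)=2$ for $l=k\pm1$, and $i(a_k,a_l)=0$ otherwise.
\end{lem}

\begin{proof}
The union of the circles cuts $S$ into $2m+2$ disks, one around each $v_j$ and one around each pole.
If $m=2$, each of these disks contains a marked point.
If $m\ge 3$, only consecutive circles meet, and they meet twice.
The four bigons formed by $a_k$ and $a_{k+1}$ contain $v_{2k}$, $v_{2k+1}$, $v_{2k+2}$ and $v_{2k+4}$ respectively.
In either case the circles are pairwise in minimal position by the bigon criterion,
which gives the intersection numbers.
It also follows, by removing innermost bigons, that a simple closed curve $c$ with $i(c,a_k)=0$ for all $k$
can be isotoped off their union.
Then $c$ lies in a disk with at most one marked point, so it is not essential.
\end{proof}

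\begin{lem}\label{lem:member}
The group $G_n$ contains $\rho$ and each $\tau_{a_k}$.
\end{lem}

\begin{proof}
The rotation preserves $B^+$, $B^-$ and $L$.
For the twist, note that $L$ meets $D_k\cup E_{2k}$ in one whole arc of $B^+\cap L$ and in the point $v_{2k-1}$.
The frontier of a thin regular neighborhood of $D_k\cup E_{2k}$ in $B^+$ is therefore a disk
that meets $L$ once, transversely, and its boundary is parallel to $a_k$.
This disk has a neighborhood $D^2\times[0,1]$ that meets $L$ in $\{0\}\times[0,1]$.
For the appropriate sign, the map $(w,s)\mapsto(e^{\pm2\pi\sqrt{-1}\,s}w,s)$, extended by the identity,
is a homeomorphism of $(B^+,B^+\cap L)$ that induces $\tau_{a_k}$ on $S$.
The same argument with $E_{2k-1}$ and $v_{2k+1}$ extends $\tau_{a_k}$ over $(B^-,B^-\cap L)$.
\end{proof}

\section{Pseudo-Anosov elements with small entropies}\label{sec:entropy}

Suppose that
\begin{equation}\label{eq:pq}
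m=p+q,\qquad \gcd(p,q)=1,\qquad p<q<2p .
\end{equation}
Such positive integers exist for every $m\ge 11$. We can take
$$(p,q)=\begin{cases}
\bigl(\frac{m-1}2,\frac{m+1}2\bigr)&\text{if $m$ is odd},\\[2pt]
\bigl(\frac m2-1,\frac m2+1\bigr)&\text{if } m\equiv0\pmod 4,\\[2pt]
\bigl(\frac m2-2,\frac m2+2\bigr)&\text{if } m\equiv2\pmod 4.
\end{cases}$$
Since $p$ is prime to $m$, there is a power $R$ of $\rho$ with $R^p=\rho$, and $R$ has order $m$. We set
$$\phi=R\,\tau_{a_0}.$$
This is an element of $G_n$ by Lemma \ref{lem:member}.

\begin{lem}\label{lem:key}
Let $c$ be a curve, and set $x_t=i(\phi^t(c),a_0)$. For every $t\ge 0$ we have
\begin{equation}\label{eq:key}
|x_{t+m}-2x_{t+p}-2x_{t+q}|\le x_t .
\end{equation}
Moreover, the numbers $x_t$ with $t\ge 0$ are not all zero.
\end{lem}

\begin{proof}
We undo the rotation by setting $b_t=R^{-t}(a_0)$ and $c_t=R^{-t}\phi^t(c)$. Then
$$c_{t+1}=\tau_{b_t}(c_t),\qquad x_t=i(c_t,b_t).$$
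The sequence $b_t$ has period $m$ and runs through all the curves $a_k$.
If every $x_t$ were zero, then $c_t=c$ and $i(c,b_t)=0$ for all $t\ge0$.
This is impossible because the $a_k$ fill.

For \eqref{eq:key} we may assume $t=0$, after replacing $c$ by $\phi^t(c)$.
Since $R^j=\rho^{\pm1}$ exactly when $j\equiv\pm p\pmod m$, Lemma \ref{lem:fill} gives
\begin{equation}\label{eq:b}
i(b_s,b_u)=\begin{cases}2&\text{if } s-u\equiv\pm p\pmod m,\\ 0&\text{otherwise}.\end{cases}
\end{equation}
In particular $i(b_s,b_u)=0$ when $|s-u|<p$, and then $\tau_{b_u}$ does not change
intersection numbers with $b_s$. Hence
\begin{equation}\label{eq:const}
i(c_u,b_s)=x_s\qquad\text{for } s-p<u\le s+p .
\end{equation}
As $q-p<p$, the curves $b_p,b_{p+1},\dots,b_q$ are pairwise disjoint.
By \eqref{eq:b}, the only ones that meet $b_0=b_m$ are $b_p$ and $b_q$.
Applying Lemma \ref{lem:twist} to $c_{q+1}=\tau_{b_q}\cdots\tau_{b_p}(c_p)$ and $b_0$, we obtain
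$$|\,i(c_{q+1},b_m)-2\,i(c_p,b_p)-2\,i(c_p,b_q)\,|\le i(c_p,b_0).$$
By \eqref{eq:const}, these four intersection numbers are $x_m$, $x_p$, $x_q$ and $x_0$, in this order.
\end{proof}

\begin{prop}\label{prop:pA}
Under \eqref{eq:pq}, the element $\phi$ is pseudo-Anosov, and
$$\log\lambda(\phi)\le\frac{\log 5}{p}<\frac{3\log 5}{m}.$$
\end{prop}

\begin{proof}
Suppose that $\phi^N(c)=c$ for a curve $c$ and some $N>0$.
Then the sequence $x_t$ has period $N$, and $X=x_0+\dots+x_{N-1}$ is positive by Lemma \ref{lem:key}.
Summing the inequality $2x_{t+p}+2x_{t+q}\le x_t+x_{t+m}$ over a period gives $4X\le 2X$, a contradiction.
Thus $\phi$ is pseudo-Anosov by Theorem \ref{thm:NT}(1).

Now let $c$ be any curve, and put $\lambda=\lambda(\phi)$.
Divide \eqref{eq:key} by $\lambda^t$ and let $t\to\infty$. By Theorem \ref{thm:NT}(2),
$$\lambda^{p+q}\le 2\lambda^p+2\lambda^q+1\le 5\lambda^q .$$
Hence $\lambda^p\le 5$. Finally, $m<3p$ by \eqref{eq:pq}.
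\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
If $n\ge 12$, then $m\ge n-1\ge 11$.
Proposition \ref{prop:pA} gives the upper bound, and Theorem \ref{thm:Penner} gives the lower bound.

For $3\le n\le 11$ it is enough to know that $G_n$ contains some pseudo-Anosov element.
The group is infinite because it contains a Dehn twist.
Given a curve $c$, choose $k$ with $i(c,a_k)>0$.
By Lemma \ref{lem:twist} we have $i(\tau_{a_k}^N(c),c)=N\,i(c,a_k)^2$ for all $N>0$,
so the orbit of $c$ under $G_n$ is infinite.
Theorem \ref{thm:Ivanov} now applies.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:main}$]
Set $n=g+1$. The $2$-fold covering of $S^3$ branched over $L$ is $S^3$ when $L$ is the trivial knot,
and $\mathbb{RP}^3$ when $L$ is the Hopf link.
The preimages of $B^+$ and $B^-$ form its genus-$g$ Heegaard splitting.
Represent a pseudo-Anosov element of $G_n$ by a homeomorphism of $(S^3,B^+,L)$
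whose restriction to $S$ is a pseudo-Anosov homeomorphism.
It takes meridians of $L$ to meridians, so it lifts to the covering, and the lift preserves each handlebody.
The invariant foliations lift to the Heegaard surface.
Their $1$-pronged singularities occur only at marked points, where the covering doubles the number of prongs.
The lift is therefore pseudo-Anosov on the closed surface, with the same dilatation.
Together with Theorem \ref{thm:Penner}, this gives
$$\frac{\log 2}{12g-12}\le\ell(\G(M;g))\le\ell(G_{g+1}),$$
and Theorem \ref{thm:main} completes the proof.
\end{proof}

At the end of \cite{HIKK} it is asked whether $\ell(\G(L;S_{(v,k)}))\asymp 1/k$
for an arbitrary bridge decomposition of an arbitrary link.
Our argument depends on the rotation $\rho$, and it does not answer that question.

\end{document}
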